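\documentclass[nointlimits,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mp}{\mathcal{M}_{+}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Optimal spaces for classical operators]{A short proof of the
characterization of optimal rearrangement-invariant spaces for classical
operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edmunds, Mihula, Musil and Pick characterized the optimal
rearrangement-invariant range and domain spaces for the Hardy--Littlewood and
fractional maximal operators, the Hilbert and Stieltjes transforms, and the
Riesz potential. We give a short proof of the whole characterization, including
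the criterion for simplifying the optimal norm in the fractional case. Each norm
involved is written as a supremum of Lorentz norms. The norm axioms, boundedness
and optimality then follow from one duality lemma, and the rest is pointwise
estimation. No reduction principle for monotone functions is needed.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that an operator $T$ and a rearrangement-invariant (r.i.) space are
given. One would like to know the smallest r.i.\ space into which $T$ maps the
given one, the largest r.i.\ space that $T$ maps into it, and whether such
spaces exist. For the principal operators of harmonic analysis these questions
were settled by Edmunds, Mihula, Musil and Pick~\cite{EMMP}. We reprove their
characterization, that is, Theorems 3.1, 3.2, 4.1, 4.2, 4.4, 4.7, 5.1, 5.2, 5.5,
6.3, 6.4 and 6.6 of~\cite{EMMP}, with no additional hypothesis. We do not repeat
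the Lorentz--Zygmund examples computed there from these theorems.

The description of an optimal range through its associate norm goes back
to~\cite{EKP}. Soria and Tradacete~\cite{ST} gave a direct duality proof for a
class of operators on the half-line that preserve monotonicity. For the
Hardy--Littlewood operator, the Hilbert transform and the Riesz potential our
argument is essentially theirs; see also~\cite{Tak,Kot} for kernel operators.
The real difficulty lies with the fractional maximal operator $M_\gamma$, whose
one-dimensional counterpart does not preserve monotonicity. Its treatment
in~\cite{EMMP} builds on the work of Kerman and Pick~\cite{KP1,KP2}, which
involves suprema over equimeasurable functions and links optimality to supremum
operators. That circle of ideas is developed further in~\cite{Mih,Kub}.

Let us use $M_\gamma$ to show where the saving comes from. With
$\alpha=\gamma/n$, the associate norm of the optimal range for $X$ is the
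left-hand side of
\[
\sup_{h\sim f}\Bigl\|\int_t^\infty h(s)s^{\alpha-1}\dd s\Bigr\|_{X'}
=\sup_{\|g\|_X\le1}\int_0^\infty f^*u_g^*,
\qquad u_g(t)=t^{\alpha}g^{**}(t).
\]
In~\cite{EMMP} the triangle inequality for it comes from measure-preserving
transformations, and its finiteness on characteristic functions from a
decomposition of open sets. The boundedness of $M_\gamma$ rests on a
majorization lemma that removes a supremum. The criterion for replacing $h$ by
$f^*$ is reached through a chain of successive optimal partners. Both that
criterion and the theorem on the Hardy--Littlewood operator use the deep
reduction principle of~\cite{CPS,Pes}.

We work with the right-hand side instead. It is visibly subadditive and visibly
optimal, and H\"older's inequality decides when it is finite. The majorization
lemma gives way to the pointwise bound $u_g\le3u_g^*$. The chain of optimal
partners gives way to a pointwise estimate of $u_g^*$ (Lemma~\ref{L:T}), which
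yields Theorems 4.2 and 4.7 of~\cite{EMMP} together. Two elementary devices are
borrowed from~\cite{EMMP}; they are credited and worked out where they occur.

Apart from textbook facts on rearrangements, we quote only the classical upper
estimates for the rearrangements of the Hilbert transform and the Riesz
potential, which are also quoted in~\cite{EMMP}. The estimates for the maximal
operators are proved here.

\section{Preliminaries}

Functions are defined on $\R^n$ or $(0,\infty)$, with Lebesgue measure. We write
$\Mp$ for the measurable functions with values in $[0,\infty]$, $f^*$ for the
nonincreasing rearrangement, $f^{**}(t)=\frac1t\int_0^tf^*$, and $f\sim g$ if
$f^*=g^*$. We abbreviate $\chi=\chi_{(0,1)}$ and agree that $0\cdot\infty=0$.

An \emph{r.i.\ norm} is a functional $\varrho\colon\Mp\to[0,\infty]$ that depends
only on $f^*$, satisfies the norm axioms, is monotone, has the Fatou property,
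and satisfies $\varrho(\chi_E)<\infty$ and $\int_Ef\le C_E\varrho(f)$ whenever
$|E|<\infty$. It generates an \emph{r.i.\ space}, denoted by $X(\varrho)$ or
$Y(\varrho)$. Primes denote associate norms and spaces, and
$\varphi_X(t)=\|\chi_{(0,t)}\|_X$. We use the same letter for an r.i.\ space and
its representation space over $(0,\infty)$. The letters $X,Y,Z$ always stand for
r.i.\ spaces.

The following facts can be found in~\cite[Chapters 1 and 2]{BS}. For
$f,g\in\Mp$ and $u\in\Mp(0,\infty)$,
\begin{gather}
\int_0^\infty f^*u^*=\sup_{h\sim f}\int_0^\infty hu,\label{E:HL}\\
\|u\|_X=\sup_{\|h\|_{X'}\le1}\int_0^\infty hu
       =\sup_{\|h\|_{X'}\le1}\int_0^\infty h^*u^*,\label{E:dual}\\
\int_0^\infty(f+g)^*u^*\le\int_0^\infty f^*u^*+\int_0^\infty g^*u^*.
\label{E:sub}
\end{gather}
Here and below $h$ ranges over $\Mp(0,\infty)$. Identity~\eqref{E:HL} is the
Hardy--Littlewood inequality together with its sharpness
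\cite[Chapter~2, Theorems 2.2 and 2.7]{BS}. (If $f^*$ or $u$ is infinite on a set
of positive measure and neither is zero, both sides are infinite.) Further,
$X''=X$, $X\subset L^1+L^\infty$, $\varphi_X(t)\varphi_{X'}(t)=t$, and
$Y\hookrightarrow Z$ if and only if $Z'\hookrightarrow Y'$. Finally,
$\|u(\cdot/\kappa)\|_X\le\kappa\|u\|_X$ for $\kappa\ge1$
\cite[Chapter~3, Proposition~5.11]{BS}.

All our optimal spaces come from the next lemma.

\begin{lemma}\label{L:hull}
Let $U\subset\Mp(0,\infty)$ contain a nonzero function, and put
\[
\sigma(f)=\sup_{u\in U}\int_0^\infty f^*u^*.
\]
Then $U$ is bounded in some r.i.\ space if and only if $\sigma(\chi)<\infty$. In
that case $\sigma$ is an r.i.\ norm, and $Y(\sigma')$ is the smallest r.i.\ space
in which $U$ is bounded.
\end{lemma}

\begin{proof}
By~\eqref{E:dual}, for every $Z$ and every $C>0$,
\begin{equation}\label{E:hull}
\sup_{u\in U}\|u\|_Z\le C\quad\Longleftrightarrow\quad
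\sigma\le C\|\cdot\|_{Z'}.
\end{equation}
So $\sigma(\chi)<\infty$ is necessary; assume that it holds. The functional
$\sigma$ is homogeneous and monotone. It is subadditive by~\eqref{E:sub} and has
the Fatou property by monotone convergence. Choose $u\in U$ and $\delta>0$ with
$u^*(\delta)>0$. If $|E|\le\min\{1,\delta\}$, then
$\sigma(\chi_E)\le\sigma(\chi)$ and $u^*(\delta)\int_Ef\le\sigma(f)$. Every set
of finite measure is a finite union of such sets, so the remaining axioms
follow. Now~\eqref{E:hull} holds for $Z=Y(\sigma')$ with $C=1$. If it holds for
another $Z$, then $Z'\hookrightarrow Y(\sigma)$, that is,
$Y(\sigma')\hookrightarrow Z$.
\end{proof}

For $\alpha\in[0,1)$ and $g\in\Mp(0,\infty)$, set
\begin{gather*}
P_\alpha g(t)=t^{\alpha-1}\int_0^tg(s)\dd s,\qquad
Q_\alpha g(t)=\int_t^\infty g(s)s^{\alpha-1}\dd s,\\
K_\alpha g(t)=P_\alpha g(t)+Q_\alpha g(t)
=\int_0^\infty g(s)\max\{s,t\}^{\alpha-1}\dd s.
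\end{gather*}
Let $A$ be $P_\alpha$ or $K_\alpha$, and let $A'$ be $Q_\alpha$ or $K_\alpha$,
respectively, so that $\int hAg=\int gA'h$. The kernel of $A$ is nonincreasing in
the variable of integration. Hence $A'h$ is always nonincreasing, and
$Ag\le Ag^*$ by~\eqref{E:HL}.

We call $A$ a \emph{model} for a positively homogeneous operator $T$ if there is
a constant $C$ such that, for every $f\in L^1+L^\infty$,
\begin{equation}\label{E:model}
(Tf)^*\le C(Af^*)^*,\qquad\text{and}\qquad
(Af^*)^*\le C(T\tilde f)^*\ \text{ for some }\tilde f\sim f.
\end{equation}
We put $(Tf)^*\equiv\infty$ when $Tf$ fails to be defined almost everywhere.
Thus boundedness, written $T\colon X\to Y$, includes the assertion that $T$ is
defined on all of $X$. If $T\colon X\to Y$, then $Y$ is a \emph{range partner} of
$X$ and $X$ is a \emph{domain partner} of $Y$. The smallest range partner and the
largest domain partner are called \emph{optimal}.

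\begin{proposition}\label{P:main}
Let $A$ be a model for $T$.

\textup{(i)} Given $X$, we have
\begin{equation}\label{E:sigma}
\sigma(f):=\sup_{\|g\|_X\le1}\int_0^\infty f^*(Ag^*)^*
=\sup_{h\sim f}\|A'h\|_{X'},
\end{equation}
and $\sigma(f)=\|A'f^*\|_{X'}$ if $A=P_0$ or $A=K_\alpha$. The space $X$ has a
range partner if and only if $\sigma(\chi)<\infty$. In that case $\sigma$ is an
r.i.\ norm and $Y(\sigma')$ is the optimal range partner.

\textup{(ii)} A space $Y$ has a domain partner if and only if $A\chi\in Y$. In
that case $\varrho(f)=\|Af^*\|_Y$ is an r.i.\ norm and $X(\varrho)$ is the
optimal domain partner.
\end{proposition}

\begin{proof}
(i) By~\eqref{E:model}, $T\colon X\to Z$ if and only if
$U=\{Ag^*:\|g\|_X\le1\}$ is bounded in $Z$. So Lemma~\ref{L:hull} gives
everything except the formulas for $\sigma$. Since $Ag\le Ag^*$,
\[
\|A'h\|_{X'}=\sup_{\|g\|_X\le1}\int_0^\infty hAg^*.
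\]
Taking the supremum over $h\sim f$ and using~\eqref{E:HL}, we
get~\eqref{E:sigma}. If $A=P_0$ or $A=K_\alpha$, then $Ag^*$ is nonincreasing, so
$h=f^*$ already gives $\sigma(f)$.

(ii) By~\eqref{E:model}, $T\colon Z\to Y$ if and only if
$\varrho\le C\|\cdot\|_Z$ for some $C$. This forces $A\chi\in Y$, and it shows
that $X(\varrho)$ is optimal as soon as $\varrho$ is an r.i.\ norm. But
$\varrho(f)=\sup_{\|h\|_{Y'}\le1}\int_0^\infty f^*A'h$ with $A'h$ nonincreasing.
By Lemma~\ref{L:hull}, $\varrho$ is an r.i.\ norm if $\varrho(\chi)<\infty$.
\end{proof}

\section{The Hardy--Littlewood maximal operator}

For $\gamma\in[0,n)$ and $\alpha=\gamma/n$, let
\[
M_\gamma f(x)=\sup_{Q\ni x}|Q|^{\alpha-1}\int_Q|f|,\qquad x\in\R^n,
\]
where $Q$ runs over axis-parallel cubes; open and closed cubes give the same
supremum. The Hardy--Littlewood operator is $M=M_0$.

\begin{theorem}[{\cite[Theorems 3.1 and 3.2]{EMMP}}]\label{T:M}
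The following hold for the operator $M$.

\textup{(i)} $X$ has a range partner if and only if
$\chi(t)\log\frac1t\in X'$. In that case $\sigma(f)=\|Q_0f^*\|_{X'}$ is an r.i.\
norm and $Y(\sigma')$ is the optimal range partner.

\textup{(ii)} $Y$ has a domain partner if and only if $\min\{1,\frac1t\}\in Y$.
In that case $\varrho(f)=\|f^{**}\|_Y$ is an r.i.\ norm and $X(\varrho)$ is the
optimal domain partner.
\end{theorem}

With the next section in mind, we find a model for every $\gamma$ at once. The
lemma below is a form of the Riesz--Wiener inequality
\cite[Chapter~3, Theorem~3.8]{BS} and of its fractional version~\cite{CKOP} in
which no supremum operator appears. The proof uses Wiener's covering argument.

\begin{lemma}\label{L:M}
If $f\in L^1+L^\infty$ and $u=P_\alpha f^*$, then
\begin{equation}\label{E:three}
u(s)\le3u^*(s),\qquad s>0.
\end{equation}
Moreover, $P_\alpha$ is a model for $M_\gamma$.
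\end{lemma}

\begin{proof}
Since $tu(t)$ is nondecreasing, $u\ge u(s)/3$ on $(s,3s)$. This interval is
longer than $s$, which proves~\eqref{E:three}.

Let $0<\lambda<(M_\gamma f)^*(t)$. Then $\{M_\gamma f>\lambda\}$ contains a
compact set of measure greater than $t$. Cover it by finitely many open cubes
with $\int_Q|f|>\lambda|Q|^{1-\alpha}$. Selecting greedily by size, we obtain
disjoint cubes $Q_j$ among them whose triples still cover it. So
$s=\sum_j|Q_j|$ satisfies $3^ns>t$, and
\[
\int_0^sf^*\ge\sum_j\int_{Q_j}|f|\ge\lambda\sum_j|Q_j|^{1-\alpha}
\ge\lambda s^{1-\alpha}.
\]
Hence $\lambda\le u(s)\le3^nu(3^ns)\le3^{n+1}u^*(t)$, and therefore
$(M_\gamma f)^*\le3^{n+1}u^*$.

For the opposite estimate, put
\begin{equation}\label{E:radial}
m(x)=\bigl(2\max_i|x_i|\bigr)^n,\qquad \tilde f=f^*\circ m.
\end{equation}
The set $\{m\le t\}$ is a cube of measure $t$. Thus $m$ preserves measure and
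$\tilde f\sim f$. Testing with the cube $\{m\le m(x)\}$ gives
$M_\gamma\tilde f(x)\ge u(m(x))$ for $x\ne0$, so $(M_\gamma\tilde f)^*\ge u^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:M}]
Apply Proposition~\ref{P:main} with $A=P_0$, noting that
$Q_0\chi(t)=\chi(t)\log\frac1t$ and $P_0\chi(t)=\min\{1,\frac1t\}$.
\end{proof}

\section{The fractional maximal operator}

Let now $\gamma\in(0,n)$ and $\alpha=\gamma/n$. Given $X$, we define
\[
\sigma(f)=\sup_{h\sim f}\|Q_\alpha h\|_{X'}.
\]

\begin{theorem}[{\cite[Theorems 4.1 and 4.4]{EMMP}}]\label{T:frac}
The following hold for the operator $M_\gamma$.

\textup{(i)} $X$ has a range partner if and only if
\begin{equation}\label{E:fund}
\inf_{t\ge1}\varphi_X(t)t^{-\alpha}>0.
\end{equation}
In that case $\sigma$ is an r.i.\ norm and $Y(\sigma')$ is the optimal range
partner.

\textup{(ii)} $Y$ has a domain partner if and only if $(1+t)^{\alpha-1}\in Y$. In
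that case $\varrho(f)=\|t^\alpha f^{**}(t)\|_Y$ is an r.i.\ norm and $X(\varrho)$
is the optimal domain partner.
\end{theorem}

The second theorem tells when the supremum over $h$ can be dropped. Put
\[
T_\alpha g(t)=t^{-\alpha}\sup_{s\ge t}s^\alpha g^*(s),\qquad
\tau(f)=\sup_{\|g\|_X\le1}\int_0^\infty f^*\,P_\alpha T_\alpha g.
\]

\begin{theorem}[{\cite[Theorems 4.2 and 4.7]{EMMP}}]\label{T:simple}
For every $X$, the following are equivalent:

\textup{(a)} $T_\alpha\colon X\to X$;

\textup{(b)} there is a constant $C$ such that
$\sigma(f)\le C\|Q_\alpha f^*\|_{X'}$ for all $f\in\Mp$.

\noindent
If they hold, then $\tau$ is an r.i.\ norm equivalent to
$f\mapsto\|Q_\alpha f^*\|_{X'}$, and $Y(\tau')$ is the optimal range partner of
$X$ for $M_\gamma$.
\end{theorem}

The next lemma shows that $\sigma$ and $\tau$ are equivalent for every $X$,
whether or not (a) holds. It is a relative of the inequality
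$(T_\alpha g)^{**}\le CT_\alpha(g^{**})$ quoted in the proof of
\cite[Theorem~4.7]{EMMP}. The way we split $s^\alpha$ is taken from the proof of
\cite[Lemma~4.10]{EMMP}.

\begin{lemma}\label{L:T}
Let $g\in L^1+L^\infty$ and $u=P_\alpha g^*$. Then $P_\alpha T_\alpha g$ is
nonincreasing and
\[
u^*\le P_\alpha T_\alpha g\le\frac{6}{1-\alpha}\,u^*.
\]
\end{lemma}

\begin{proof}
The function
$P_\alpha T_\alpha g(t)=\int_0^1r^{-\alpha}\sup_{s\ge rt}s^\alpha g^*(s)\dd r$ is
nonincreasing. It majorizes $u$ because $T_\alpha g\ge g^*$, so it majorizes
$u^*$ too.

Fix $0<r<t$. If $s\ge t$, then $s^\alpha g^*(s)\le u(s)\le3u^*(t)$
by~\eqref{E:three}. If $r\le s<t$, we write
$s^\alpha=r^\alpha+\alpha\int_r^sy^{\alpha-1}\dd y$ and use the monotonicity of
$g^*$. Together the two cases give
\[
T_\alpha g(r)\le3u^*(t)r^{-\alpha}+g^*(r)
+\alpha r^{-\alpha}\int_r^ty^{\alpha-1}g^*(y)\dd y.
\]
The integral of the last term over $r\in(0,t)$ is
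$\frac{\alpha}{1-\alpha}\int_0^tg^*$. Consequently,
\[
P_\alpha T_\alpha g(t)\le\frac{3u^*(t)+u(t)}{1-\alpha}
\le\frac{6u^*(t)}{1-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:frac}]
By Lemma~\ref{L:M}, Proposition~\ref{P:main} applies with $A=P_\alpha$, and only
the two existence conditions have to be identified. The functions
$P_\alpha\chi(t)=\min\{t^\alpha,t^{\alpha-1}\}$ and $(1+t)^{\alpha-1}$ are
bounded on $(0,1)$ and comparable on $(1,\infty)$. This gives (ii).

For (i), let $B=\sup_{t\ge1}t^\alpha/\varphi_X(t)$, so that~\eqref{E:fund} means
$B<\infty$. By~\eqref{E:sigma},
$\sigma(\chi)=\sup_{\|g\|_X\le1}\int_0^1u^*$, where $u=P_\alpha g^*$. For such
$g$, H\"older's inequality gives $\int_0^tg^*\le t/\varphi_X(t)$. Thus $u\le B$
on $[1,\infty)$, while $u(t)\le t^{\alpha-1}u(1)$ on $(0,1)$. It follows that
$u$, and hence $u^*$, lies below the nonincreasing function
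$B\max\{t^{\alpha-1},1\}$. So $\sigma(\chi)\le B/\alpha$. Conversely, for $t\ge1$
and $g=\chi_{(0,t)}/\varphi_X(t)$, inequality~\eqref{E:three} gives
\[
t^\alpha/\varphi_X(t)=u(t)\le3u^*(1)\le3\sigma(\chi).
\]
So $B\le3\sigma(\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:simple}]
By~\eqref{E:sigma} and Lemma~\ref{L:T},
\begin{equation}\label{E:chain}
\|Q_\alpha f^*\|_{X'}\le\sigma(f)\le\tau(f)\le\frac6{1-\alpha}\,\sigma(f).
\end{equation}
We may therefore replace $\sigma$ by $\tau$ in (b). By Fubini's theorem, (b) is
then equivalent to
\begin{equation}\label{E:test}
\int_0^\infty(T_\alpha g)(Q_\alpha f^*)\le C\|Q_\alpha f^*\|_{X'},
\qquad f\in\Mp,\quad\|g\|_X\le1.
\end{equation}
This follows from (a) by H\"older's inequality.

Conversely, assume~\eqref{E:test} and let $\|g\|_X\le1$. As in
\cite[Lemma~4.9]{EMMP}, we use step functions. Given a finite sum
$v=\sum_ia_i\chi_{(0,t_i)}$ with $a_i,t_i>0$, put $\kappa=2^{1/\alpha}$ and take
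$f$ with $f^*=\alpha\sum_ia_it_i^{-\alpha}\chi_{(0,\kappa t_i)}$. Then
\[
Q_\alpha f^*(t)=\sum_ia_i\bigl(2-(t/t_i)^\alpha\bigr)_+,
\qquad\text{so}\qquad v\le Q_\alpha f^*\le2v(\cdot/\kappa).
\]
Hence~\eqref{E:test} gives $\int_0^\infty vT_\alpha g\le2\kappa C\|v\|_{X'}$. By
monotone convergence this holds for every nonincreasing $v\ge0$. As $T_\alpha g$
is nonincreasing, \eqref{E:dual} yields $\|T_\alpha g\|_X\le2\kappa C$, which
is~(a).

Finally, under (b) the three functionals in~\eqref{E:chain} are equivalent. They
are finite at $\chi$, since $Q_\alpha\chi\le\chi/\alpha$. Lemma~\ref{L:hull},
applied to the nonincreasing functions $P_\alpha T_\alpha g$, shows that $\tau$
is an r.i.\ norm. The space $Y(\tau')=Y(\sigma')$ is optimal by
Proposition~\ref{P:main}.
\end{proof}

\section{The Hilbert transform}

We turn to the Hilbert transform
\[
Hf(x)=\lim_{\varepsilon\to0+}\frac1\pi\int_{|x-y|\ge\varepsilon}
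\frac{f(y)}{x-y}\dd y,\qquad x\in\R,
\]
and to $K_0$, which is called the Stieltjes transform in~\cite{EMMP}. Let
$\eta(t)=1-\log t$ for $t\le1$ and $\eta(t)=1/t$ for $t>1$.

\begin{theorem}[{\cite[Theorems 5.1, 5.2 and 5.5]{EMMP}}]
The following hold for each of the operators $H$ and $K_0$.

\textup{(i)} $X$ has a range partner if and only if $\eta\in X'$. In that case
$\sigma(f)=\|K_0f^*\|_{X'}$ is an r.i.\ norm and $Y(\sigma')$ is the optimal
range partner.

\textup{(ii)} $Y$ has a domain partner if and only if $\eta\in Y$. In that case
$\varrho(f)=\|K_0f^*\|_Y$ is an r.i.\ norm and $X(\varrho)$ is the optimal domain
partner.
\end{theorem}

\begin{proof}
Since $K_0\chi=\eta$, by Proposition~\ref{P:main} it suffices to show that $K_0$
is a model for both operators. Each $K_\alpha$ is a model for itself, because
$|K_\alpha f|\le K_\alpha f^*$ and we may take $\tilde f=f^*$.

If $K_0f^*(1)<\infty$, then $Hf$ exists almost everywhere and
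$(Hf)^*\le CK_0f^*$ \cite[Chapter~3, Theorem~4.8]{BS}. Otherwise
$K_0f^*\equiv\infty$, and the first inequality in~\eqref{E:model} is trivial. For
the second we use the standard test function, $\tilde f(y)=f^*(-y)$ for $y<0$ and
$\tilde f(y)=0$ for $y\ge0$. We have
\[
H\tilde f(x)=\frac1\pi\int_0^\infty\frac{f^*(s)}{x+s}\dd s
\ge\frac1{2\pi}K_0f^*(x),\qquad x>0.
\]
If the integral diverges, then $(H\tilde f)^*\equiv\infty$ by our convention. In
either case $(K_0f^*)^*\le2\pi(H\tilde f)^*$.
\end{proof}

\section{The Riesz potential}

Let $\gamma\in(0,n)$ and $\alpha=\gamma/n$. Up to an immaterial normalizing
constant, the Riesz potential is
\[
I_\gamma f(x)=\int_{\R^n}f(y)|x-y|^{\gamma-n}\dd y,\qquad x\in\R^n.
\]
The operator $K_\alpha$ is the weighted Stieltjes transform, denoted by
$S_{1/\alpha}$ in~\cite{EMMP}. Let $\xi(t)=(1+t)^{\alpha-1}$. This is the
function $\xi_{n/\gamma}$ of that paper; the subscript $\gamma/n$ in its
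Theorem~6.4 should be read as $n/\gamma$.

\begin{theorem}[{\cite[Theorems 6.3, 6.4 and 6.6]{EMMP}}]
The following hold for each of the operators $I_\gamma$ and $K_\alpha$.

\textup{(i)} $X$ has a range partner if and only if $\xi\in X'$. In that case
$\sigma(f)=\|K_\alpha f^*\|_{X'}$ is an r.i.\ norm and $Y(\sigma')$ is the
optimal range partner.

\textup{(ii)} $Y$ has a domain partner if and only if $\xi\in Y$. In that case
$\varrho(f)=\|K_\alpha f^*\|_Y$ is an r.i.\ norm and $X(\varrho)$ is the optimal
domain partner.
\end{theorem}

\begin{proof}
The function $K_\alpha\chi$ lies between $1$ and $1/\alpha$ on $(0,1)$ and equals
$t^{\alpha-1}$ on $[1,\infty)$, so it is comparable to $\xi$. We already know
that $K_\alpha$ is a model for itself. By Proposition~\ref{P:main}, it remains to
show that it is a model for $I_\gamma$.

The first inequality in~\eqref{E:model} follows from O'Neil's
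estimate~\cite{ON},
\[
(I_\gamma|f|)^*(t)\le C\int_t^\infty f^{**}(s)s^{\alpha-1}\dd s
=\frac{C}{1-\alpha}K_\alpha f^*(t),
\]
which also shows that $I_\gamma f$ is defined almost everywhere unless
$K_\alpha f^*\equiv\infty$. For the second, take $m$ and $\tilde f$
from~\eqref{E:radial}. Since $|x-y|^n\le n^{n/2}\max\{m(x),m(y)\}$ and $m$
preserves measure,
\[
I_\gamma\tilde f(x)\ge n^{(\gamma-n)/2}K_\alpha f^*(m(x)),\qquad x\ne0.
\]
Passing to rearrangements completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of Operators},
Academic Press, Boston, 1988.

\bibitem{CKOP} A.~Cianchi, R.~Kerman, B.~Opic and L.~Pick, A sharp rearrangement
inequality for the fractional maximal operator, \emph{Studia Math.} 138 (2000),
277--284.

\bibitem{CPS} A.~Cianchi, L.~Pick and L.~Slav\'{\i}kov\'a, Higher-order Sobolev
embeddings and isoperimetric inequalities, \emph{Adv. Math.} 273 (2015),
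568--650.

\bibitem{EKP} D.~E.~Edmunds, R.~Kerman and L.~Pick, Optimal Sobolev imbeddings
involving rearrangement-invariant quasinorms, \emph{J. Funct. Anal.} 170 (2000),
307--355.

\bibitem{EMMP} D.~E.~Edmunds, Z.~Mihula, V.~Musil and L.~Pick, Boundedness of
classical operators on rearrangement-invariant spaces, \emph{J. Funct. Anal.} 278
(2020), 108341; arXiv:1903.03808.

\bibitem{KP1} R.~Kerman and L.~Pick, Optimal Sobolev imbeddings, \emph{Forum
Math.} 18 (2006), 535--570.

\bibitem{KP2} R.~Kerman and L.~Pick, Optimal Sobolev imbedding spaces,
\emph{Studia Math.} 192 (2009), 195--217.

\bibitem{Kot} I.~Kotal\'{\i}k, On optimal endpoints for integral kernel
operators, arXiv:2607.05070.

\bibitem{Kub} D.~Kub\'{\i}\v{c}ek, Optimal function spaces and Sobolev
embeddings, arXiv:2407.06307.

\bibitem{Mih} Z.~Mihula, Optimal behavior of weighted Hardy operators on
rearrangement-invariant spaces, arXiv:2110.05347.

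\bibitem{ON} R.~O'Neil, Convolution operators and $L(p,q)$ spaces, \emph{Duke
Math. J.} 30 (1963), 129--142.

\bibitem{Pes} D.~Pe\v{s}a, Reduction principle for a certain class of kernel-type
operators, \emph{Math. Nachr.} 293 (2020), 761--773.

\bibitem{ST} J.~Soria and P.~Tradacete, Optimal rearrangement invariant range for
Hardy-type operators, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 146 (2016),
865--893; arXiv:1311.3582.

\bibitem{Tak} J.~Tak\'a\v{c}, Optimality of function spaces for kernel integral
operators, arXiv:2010.08632.

\end{thebibliography}

\end{document}
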